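# An Area Law for the Convolution Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convolution group (CG) of Bu, Jaffe and Wei sorts pure $n$-qudit states into $n+1$ magic classes according to the entropy of a fixed point. The known convergence bound reveals the class after $O(n/\gamma)$ copies of the state have been convolved, where $\gamma$ is the magic gap. We prove that for every unique gapped ground state in $D\ge2$ dimensions the volume $n$ can be replaced by the area $n^{1-1/D}$, up to one logarithmic factor. For gapped chains with constant magic gap, $O(\log n)$ copies suffice, so the CG depth falls from $\log n$ to $\log\log n$. The entropy per qudit converges at a rate independent of the system size. For constant-depth states we determine the worst-case number of copies up to a constant factor in every dimension. The speed of the flow also refines the classification: some constant-depth states in $D$ dimensions are not Clifford equivalent to any gapped ground state in fewer dimensions.

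## I. Introduction

A coarse-graining procedure classifies many-body states through its fixed points. Its usefulness depends on how many steps it takes to approach them, and on how this number grows with the system. For magic [1], such a procedure was proposed by Bu, Jaffe and Wei [2]. Their convolution group (CG) iterates the quantum convolution of Refs. [3,4]. A pure state flows to a stabilizer state of entropy $k\log d$, and the integer $k$ labels its CG magic class. This integer is the stabilizer nullity [5].

The efficiency of the method rests on the entropic central limit theorem of Ref. [6]. It shows that the entropy identifies the class once $O(k/\gamma)$ copies have been convolved, where $\gamma$ is the magic gap. For many-body states $k$ is usually extensive, so the bound is proportional to the volume. Ref. [2] leaves open how physical many-body states behave under the flow.

Later work has established submodularity of the convolution entropy [7], a decomposition of the distance to the fixed point [8], and a central limit theorem for channels [9]. In the many-body setting, the nullity of matrix product states has been extracted numerically from powers of their Pauli coefficients [10], and convolution has been used to quantify magic at criticality [11]. To our knowledge, no earlier convergence bound for the CG improves on the volume scaling for general gapped ground states.

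In this work, we prove that the convergence of the CG obeys an area law. We first identify the missing entropy with the uncertainty of an unknown Weyl operator. We then determine that operator region by region, at a cost set by the boundary of each region. Matching examples show that the exponent is optimal in every dimension. Since the dimension is arbitrary, they also show that the linear scaling of Refs. [2,6] cannot be lowered to $n^{1-\epsilon}$ without an assumption on the state. Finally, we use the speed of the flow to separate circuit magic classes within one CG magic class.

Several ingredients are borrowed. The decoding interpretation is an instance of the relative entropy of asymmetry [12]. Our local tests follow the approximate ground-state projectors of Hastings [13] and of Hamza, Michalakis, Nachtergaele and Sims [14]. The recursion is a form of nested dissection [15]. The exponent $1-1/D$ comes from the same geometry as the Bravyi–Poulin–Terhal bound for classical codes [16], and our examples use a simple variant of the local codes that saturate that bound [17,18].

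## II. Preliminaries

We consider $n$ qudits of prime dimension $d$, with $d=2$ or $d\ge7$. These are the primes for which the CG of Ref. [2] is defined. Logarithms are natural unless a base is shown. For $x=(p,q)\in V=\mathbb Z_d^n\times\mathbb Z_d^n$, the Weyl operator $w(x)$ equals $Z^pX^q$ up to a phase. We write $\psi=|\psi\rangle\langle\psi|$ and $\Xi_\psi(x)=\mathrm{Tr}[\psi\,w(-x)]$. The set
$$G=\{x\in V:|\Xi_\psi(x)|=1\}$$
is a subspace of dimension $n-k$, and $k$ is the CG magic class of $\psi$. Stabilizer states stay pure under the CG, so we assume $k\ge1$. The magic gap is
$$\gamma=1-\max_{x\notin G}|\Xi_\psi(x)|.$$

**The convolution group.** For $d\ge7$, fix nonzero $s,t\in\mathbb Z_d$ with $s^2+t^2=1$. One step applies $|i,j\rangle\mapsto|si+tj,-ti+sj\rangle$ to two copies of the state and keeps the first register. For $d=2$, it applies $|i,j,l\rangle\mapsto|i+j+l,i+j,i+l\rangle$ to three copies and keeps the first register. Let $b\in\{2,3\}$ be the number of inputs of one step. The state $\boxtimes_L\psi$ after $L$ steps uses
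$$N=b^L$$
copies of $\psi$.

**Entropy deficit and CG depth.** The fixed point has entropy $k\log d$ [2]. We define the deficit
$$\delta_L(\psi)=k\log d-S(\boxtimes_L\psi).$$
It equals the relative entropy between $\boxtimes_L\psi$ and its mean state [6], so it also controls their trace distance. If $\delta_L<\frac12\log d$, then $k$ is the integer nearest to $S(\boxtimes_L\psi)/\log d$. We call the least such $L$ the *CG depth* $L_*$, and set $N_*=b^{L_*}$. The bound of Refs. [2,6] is
$$\delta_L\le\log\left[1+(1-\gamma)^{2N-2}d^{k}\right],\qquad\text{so}\qquad N_*=O(k/\gamma).\tag{1}$$
As in Ref. [2], $N$ counts the inputs of one run of the flow. Estimating the output entropy is a separate task.

**Lattice states.** Let $\Lambda=\mathbb Z_m^D$, $m\ge2$, carry the $\ell^\infty$ distance and $\nu$ qudits per site, so that $n=\nu m^D$. Open boundaries are included by omitting interactions. We study two families.

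1. *Gapped ground states.* The state is the nondegenerate ground state of $H=\sum_{u\in\Lambda}h_u$, with spectral gap at least $\Delta$. Each $h_u$ has norm at most one and acts within distance $R$ of $u$. We assume neither translation invariance nor frustration-freeness.
2. *Shallow states.* The state is prepared from $|0\rangle^{\otimes n}$ by a circuit of bounded depth and bounded gate range. Such states are also gapped ground states.

To treat both at once, put
$$\kappa_\ell=\begin{cases}\log(2\ell^{D-1}/\gamma)&\text{for gapped ground states},\\ 1&\text{for shallow states}.\end{cases}$$
The positive constants $C,c$ may change from line to line. They depend only on $d,D,\nu$, and on $R,\Delta$ or the depth and range of the circuit. They never depend on $n$, $\gamma$, $\ell$ or $L$.

## III. Main results

We begin with an exact description of the deficit, valid for every pure state.

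***Decoding characterization.—*** Let $U_L$ be the unitary circuit of $L$ steps, before any register is discarded. There are nonzero $v_1,\dots,v_N\in\mathbb Z_d$ such that
$$U_L^\dagger\,(w(x)\otimes I)\,U_L\;\propto\;w(v_1x)\otimes\cdots\otimes w(v_Nx)\tag{2}$$
for all $x$ (see Appendix A). Encode $x$ in the state
$$|\Psi_x\rangle=\bigotimes_{j=1}^N w(v_jx)|\psi\rangle.$$
Up to a phase, this state depends only on $x\bmod G$.

**Theorem 1 (Decoding characterization of the CG flow).** *Let $Y$ be uniform on $V$, and let a register $\mathsf B$ hold $\Psi_Y$. Then*
$$\delta_L(\psi)=H(Y\bmod G\mid\mathsf B).$$
*In particular, $\delta_L$ is nonnegative and invariant under Clifford unitaries.*

This theorem and the ones below are proved in Appendix B. From this viewpoint, Eq. (1) is the cost of distinguishing exponentially many candidates all at once. Locality allows the search to be divided.

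***Area law.—*** Our main result replaces the volume in Eq. (1) by an area.

**Theorem 2 (Area law for the CG).** *Let $D\ge2$, and let $\psi$ be a gapped ground state or a shallow state. For every integer $\ell\ge2$ and every $L$ with $N\ge C\kappa_\ell\,\ell^{D-1}/\gamma$,*
$$\delta_L(\psi)\le\begin{cases}C\kappa_\ell\,n/\ell,&\ell<m,\\ \ell^{-D},&\ell\ge m.\end{cases}$$
*In particular, $N_*\le C\kappa_m\,n^{1-1/D}/\gamma$.*

For shallow states this gives
$$\delta_L/n\le C(\gamma N)^{-1/(D-1)},\tag{3}$$
and the same holds for gapped ground states up to logarithmic factors in $N$. At fixed $\gamma$, the class density $k/n$ is therefore obtained to any fixed accuracy at a depth independent of $n$. Eq. (1) needs a depth of order $\log n$ even for this weaker task.

**Remark.** Theorem 2 attaches a length scale to the CG, as for the renormalization group. After $L$ steps the deficit is at most the number of qudits on the boundaries of blocks of side $\ell\approx(\gamma b^L)^{1/(D-1)}$, up to constants and logarithms.

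In one dimension the boundary of a block does not grow, and the convergence is exponential in $N$.

**Theorem 3 (Convergence for chains).** *Let $D=1$ and $\kappa=\kappa_1$, and let $\psi$ be a gapped ground state or a shallow state. For every $L$,*
$$\delta_L(\psi)\le n\exp\left(C\kappa-\frac{\gamma N}{C\kappa^2}\right).$$
*In particular, $N_*\le C\kappa^2(\kappa+\log n)/\gamma$.*

**Example 4.** Consider the transverse-field Ising ring $H=-\sum_iZ_iZ_{i+1}-g\sum_iX_i$, with even $n\ge4$ and fixed $g>1$. Its ground state is unique and uniformly gapped [19]. Let $\zeta=\langle Z_iZ_{i+1}\rangle$ and $\chi=\langle X_i\rangle$. A product of two-site ground states has energy $-\sqrt{g^2+1/4}$ per site. Hence $\zeta+g\chi\ge\sqrt{g^2+1/4}$, which gives
$$\zeta\ge\sqrt{g^2+1/4}-g>0,\qquad \chi\ge1-1/g>0.$$
The parity $\prod_iX_i$ has a definite value. Every other nonidentity Pauli operator anticommutes with some $X_i$ or $Z_iZ_{i+1}$, so its squared expectation is at most $1-\min(\zeta,\chi)^2$. Thus $k=n-1$, the magic gap is bounded below, and Theorem 3 gives $N_*=O(\log n)$.

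Conversely, $\boxtimes_L\psi$ has definite parity, and each $X_i$ has expectation of modulus $\chi^N$. The entropy of the outcomes of measuring all $X_i$ is therefore at most $(n-1)(\log2-\chi^{2N}/2)$. This bounds $S(\boxtimes_L\psi)$, so $\delta_L\ge(n-1)\chi^{2N}/2$. We conclude that
$$L_*=\log_3\log n+O(1),$$
whereas Eq. (1) gives only $L_*\le\log_3n+O(1)$.

***Optimality.—*** Both convergence laws are attained by shallow states.

**Theorem 5 (Optimality of the area law).** *There are $c,\gamma_0>0$, depending only on $d$ and $D$, such that the following hold for all $0<\gamma\le\gamma_0$.*

*(a) There is a product state with $k=n$ and magic gap $\gamma$ for which $\delta_L\ge\frac n2(1-\gamma)^{2N}$.*

*(b) Let $D\ge2$, $\nu=D$ and $2\le\ell\le m$. There is a shallow state with magic gap $\gamma$ for which*
$$\delta_L\ge c\,n/\ell\qquad\text{whenever}\qquad N\le c\,\ell^{D-1}/\gamma .$$
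*The depth and range of its circuit depend only on $D$. For $\ell=m$ it has $k=n$.*

Part (b) shows that the exponent in Eq. (3) is optimal. For large $n$ and $\gamma\le\gamma_0$, the worst-case values of $N_*$ are as follows.

| | Bound (1) | Shallow states | Gapped ground states, fixed $\gamma$ |
|---|---|---|---|
| $D=1$ | $O(n/\gamma)$ | $\Theta(\gamma^{-1}\log n)$ | $\Theta(\log n)$ |
| $D\ge2$ | $O(n/\gamma)$ | $\Theta(\gamma^{-1}n^{1-1/D})$ | $\Omega(n^{1-1/D})$ and $O(n^{1-1/D}\log n)$ |

Each entry marked $\Theta$ fixes the worst-case CG depth up to an additive constant.

***A hierarchy of circuit magic classes.—*** Two states belong to the same circuit magic class if a Clifford unitary maps one to the other [2]. Such a unitary may destroy all locality, but it preserves the CG depth.

**Theorem 6 (Dimensional hierarchy).** *For every $D\ge2$ there is a family of shallow $D$-dimensional states $\psi_n$ with the following properties.*

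*(a) Each $\psi_n$ has the same CG magic class and magic gap as a product state.*

*(b) Fix $D'<D$ and any parameters $\nu,R,\Delta$ for $D'$-dimensional Hamiltonians. For large $n$, no Clifford unitary maps $\psi_n$ to a gapped ground state with these parameters. This remains true if $O(n)$ ancillas in the state $|0\rangle$ are appended.*

Earlier work examined the limits of Clifford disentangling in tensor networks [20], and gave explicit states that are not Clifford images of shallow states [21]. The states in Theorem 6 are themselves shallow. What obstructs the transformation is their spatial dimension.

## IV. Conclusion and Discussion

We have shown that the number of copies the CG needs to reveal the magic class of a gapped ground state obeys an area law, and that this law is optimal. The fixed point records the stabilizer nullity. The approach to the fixed point carries further Clifford-invariant information, including a lower bound on the dimension in which the state can be realized as a gapped ground state.

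Some questions remain open. For general gapped ground states in $D\ge2$, a logarithmic factor separates our upper and lower bounds. The slow states of Theorem 5(b) are not translation invariant and involve couplings that weaken with $\ell$, so a fixed translation-invariant Hamiltonian may converge faster. Our proofs use the spectral gap and do not cover critical states.

## Appendix A: Convolution and local measurements

The formulas for one CG step show that $w(x)\otimes I$ pulls back, up to a phase, to $w(sx)\otimes w(tx)$ for odd $d$ and to $w(x)^{\otimes3}$ for $d=2$. Iterating gives Eq. (2). For odd $d$ each $v_j$ is a product of $L$ factors from $\{s,t\}$, and for $d=2$ it equals $1$. In particular,
$$|\Xi_{\boxtimes_L\psi}(x)|=\prod_j|\Xi_\psi(v_jx)|.$$
The convolution acts qudit by qudit, so $\delta_L$ is additive under tensor products.

We use the following known facts, with $F(A,B)=\|\sqrt A\sqrt B\|_1$.

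**Lemma 7 (Known estimates).**

1. **Lieb–Robinson bound** ([22]; see Theorem 2.1 of [14]). *Let $\tau_t(O)=e^{itH}Oe^{-itH}$. There is a constant $v$ such that, for $O,O'$ supported on disjoint sets $A,A'$,*
$$\|[\tau_t(O),O']\|\le C\|O\|\|O'\|\min(|A|,|A'|)\,e^{v|t|-\mathrm{dist}(A,A')}.$$
2. **Hayashi–Nagaoka inequality** [23]. *If $0\le A\le I$ and $B\ge0$, then, with inverses taken on the support,*
$$I-(A+B)^{-1/2}A(A+B)^{-1/2}\le2(I-A)+4B.$$
3. **Barnum–Knill bound** [24]. *States $\rho_i$ with prior probabilities $p_i$ can be identified with average error at most $\sum_{i\ne j}F(p_i\rho_i,p_j\rho_j)$.*
4. **Fano's inequality.** *If a variable with $M$ values can be guessed from the conditioning systems with error at most $\epsilon$, its conditional entropy is at most $2\sqrt\epsilon+\epsilon\log M$. Here we have bounded the binary entropy by $2\sqrt\epsilon$.*

For $A\subseteq\Lambda$, let $V_A\subseteq V$ consist of the labels supported on $A$. Write $x_A\in V_A$ for the restriction of $x$, and put $G_A=G\cap V_A$. A *box* is a product of $D$ arcs of $\mathbb Z_m$. Let $Q^{+a}$ be the set of sites within distance $a$ of $Q$.

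**Lemma 8 (Local tests).** *For every $\ell\ge1$ there is an integer $r$ with $1\le r\le C\kappa_\ell$ such that the following holds. For each box $Q$ with sides at most $\ell$, there is an operator $0\le T_Q\le I$ supported on $Q^{+r}$ such that, for $x\in V_Q$,*
$$1-\langle\psi|w(x)^\dagger T_Qw(x)|\psi\rangle\ \begin{cases}\le\gamma/8,&x\in G,\\ \ge\gamma/2,&x\notin G.\end{cases}\tag{A1}$$
*For $Q=\Lambda$, Eq. (A1) holds with $T_\Lambda=\psi$.*

*Proof.* The last statement is immediate. For a box, it suffices to find $0\le K\le I$ supported on $Q^{+r}$ such that
$$\|(K-\psi)O|\psi\rangle\|\le\gamma/16\tag{A2}$$
for every unitary $O$ on $Q$. Indeed, $\|Kw(x)|\psi\rangle\|$ is then within $\gamma/16$ of $|\Xi_\psi(x)|$, and $T_Q=K^2$ satisfies Eq. (A1).

Suppose first that $|\psi\rangle=U|0\rangle^{\otimes n}$, where $U$ has light cones of radius $a$. Let $\Pi$ project the qudits of $Q^{+a}$ onto $|0\rangle$. Then $K=U\Pi U^\dagger$ is supported on $Q^{+2a}$, and the left side of Eq. (A2) vanishes.

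For a gapped ground state we follow the method of Refs. [13,14], keeping track of the dependence on the boundary. Subtract from each $h_u$ its expectation, so that $H|\psi\rangle=0$. Take an integer $a\ge6R$ and set
$$A=Q^{+2a},\qquad W=Q^{+3a}\setminus Q^{+a},\qquad H_A=\sum_{u\in A}h_u,\qquad \varpi=(\ell+a)^{D-1}.$$
At most $2D(\ell+2j)^{D-1}$ sites lie at distance $j\ge1$ from $Q$. Hence $[H,H_A]$ is a sum of at most $C\varpi$ bounded local terms. Each is supported at distance at least $a-5R$ from the complement of $W$.

Let $f$ be the centered Gaussian density of variance $\sigma^2=a/(v+1)^2$. Then
$$\int f(t)\,|t|\,e^{v|t|}\,dt\le2e^{a/2},\qquad \|e^{-\sigma^2H^2/2}-\psi\|\le e^{-ca}.\tag{A3}$$
Write $\int f(t)\tau_t(H_A)\,dt=H_A+B$, where
$$B=\int f(t)\int_0^t\tau_{t'}(i[H,H_A])\,dt'\,dt .$$
The vector $H_A|\psi\rangle$ is orthogonal to $|\psi\rangle$. Its norm is therefore at most $\|[H,H_A]|\psi\rangle\|/\Delta\le C\varpi$. It follows that
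$$\|(H_A+B)|\psi\rangle\|=\|e^{-\sigma^2H^2/2}H_A|\psi\rangle\|\le C\varpi e^{-ca}.$$

Let $B'$ be the average of $B$ under conjugation by all unitaries on the complement of $W$. It is Hermitian, it is supported on $W$, and $\|B'\|\le\|B\|\le C\varpi\sqrt a$. Apply the Lieb–Robinson bound to each term of $[H,H_A]$ and use Eq. (A3). This gives $\|B-B'\|\le C\varpi e^{-a/2}$. Thus $H'=H_A+B'$ is supported on $Q^{+3a}$ and satisfies
$$\|H'|\psi\rangle\|\le C\varpi e^{-ca}.\tag{A4}$$

Next, $H-H'=\sum_{u\notin A}h_u-B'$ and $|W|\le Ca\varpi$. The Lieb–Robinson bound gives
$$\|[H-H',\tau_t(O)]\|\le C\varpi^2a^2e^{v|t|-a}.$$
By Duhamel's formula, $\|e^{itH'}Oe^{-itH'}-\tau_t(O)\|\le C\varpi^2a^2|t|e^{v|t|-a}$. Also $\|(e^{itH'}-I)|\psi\rangle\|\le|t|\,\|H'|\psi\rangle\|$. Together with Eq. (A4), these yield
$$\|(e^{itH'}-e^{itH})O|\psi\rangle\|\le C\varpi^2a^2|t|\left(e^{-ca}+e^{v|t|-a}\right).$$
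Integrate against $f$ and use Eq. (A3). For $K=e^{-\sigma^2H'^2/2}$ we obtain
$$\|(K-\psi)O|\psi\rangle\|\le C\varpi^2a^2e^{-ca}.$$
This is at most $\gamma/16$ for some $a\le C\log(2\ell^{D-1}/\gamma)$. Take $r=3a$. ∎

From now on write $Q^+=Q^{+r}$ and $\partial Q=Q^+\setminus Q$. We call $Q$ *$(N',\epsilon)$-decodable* if the following holds for each $e\in V_{\partial Q}$. There is a measurement on the sites $Q^+$ of the first $N'$ copies, with outcome $y\in V_Q$, such that for every $x$ with $x_{\partial Q}=e$,
$$\Pr_{\Psi_x}[\,y-x_Q\in G\,]\ge1-\epsilon.$$
The next lemma says that enlarging a decodable region costs only the size of the added separator.

**Lemma 9 (Merging).** *Let $Q$ be $\Lambda$ or a box with sides at most $\ell$. Suppose that $Q=S\sqcup Q_1\sqcup\dots\sqcup Q_J$ with $J\ge0$, that the sets $Q_i^+$ are pairwise disjoint, and that each $Q_i$ is $(N',\epsilon')$-decodable. If $N'+N''\le N$, then $Q$ is $(N'+N'',\epsilon)$-decodable with*
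$$\epsilon=2J\epsilon'+6\,d^{2\nu|S|}e^{-\gamma N''/24}.$$

*Proof.* Fix $e\in V_{\partial Q}$. Choose a set $\mathcal R$ of representatives of $V_S$ modulo the subspace $\{g_S:g\in G_Q\}$.

Since $\partial Q_i\subseteq S\cup\partial Q$, each guess $z\in\mathcal R$, together with $e$, fixes a boundary value for every $Q_i$. Apply the corresponding decoders to the first $N'$ copies. They act on disjoint sites, and their outcomes $y_i$ give a candidate $y=z+\sum_iy_i$. Let $\{M_y\}_{y_S=z}$ be this measurement.

To verify a candidate $y$, use the next $N''$ copies. On copy $j$, measure the test $w(v_j(e+y))\,T_Q\,w(v_j(e+y))^\dagger$. Accept if at most $\gamma N''/4$ of these tests fail, and call the accepting operator $A_y$.

Suppose $x_{\partial Q}=e$. The part of $w(v_jx)$ outside $Q^+$ commutes with the test. So the $j$th failure probability is the left side of Eq. (A1) at the label $v_j(x_Q-y)$. Call $y$ *good* if $y-x_Q\in G$, and *bad* otherwise. By the Chernoff bounds, a good candidate is rejected, or a bad one accepted, with probability at most
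$$\eta_0=e^{-\gamma N''/24}.$$

For all $y$ with $y_S\in\mathcal R$, put $E_y=M_y\otimes A_y$ and $\Sigma=\sum_yE_y$. Our decoder has the elements $\Sigma^{-1/2}E_y\Sigma^{-1/2}$, completed arbitrarily on the kernel of $\Sigma$. It does not depend on $x$.

Adding an element of $G_Q$ to $x$ changes neither $\Psi_x$, nor $x_{\partial Q}$, nor the set of good candidates. We may therefore assume $x_S\in\mathcal R$. Every good candidate then has $y_S=x_S$, so
$$A=\sum_{y\text{ good}}E_y\le I.$$
For the guess $z=x_S$, all the smaller decoders have the correct boundary values. If they all succeed, the candidate is good. Hence $\langle I-A\rangle_{\Psi_x}\le J\epsilon'+\eta_0$.

The state $\Psi_x$ is a product between the two groups of copies. Thus each guess $z$ contributes at most $\eta_0$ to the expectation of $B=\Sigma-A$, and $\langle B\rangle_{\Psi_x}\le d^{2\nu|S|}\eta_0$. The Hayashi–Nagaoka inequality bounds the error by $2J\epsilon'+2\eta_0+4d^{2\nu|S|}\eta_0$. ∎

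## Appendix B: Proofs of the main theorems

**Restatement of Theorem 1.** *The deficit equals $H(Y\bmod G\mid\mathsf B)$ and is Clifford invariant.*

*Proof.* The variable $Y\bmod G$ is uniform on $d^{n+k}$ values, and each $\Psi_x$ is pure. Hence
$$H(Y\bmod G\mid\mathsf B)=(n+k)\log d-S(\mathbb E_x\Psi_x).$$
Let $\rho_E$ be the state of the discarded registers in $U_L|\psi\rangle^{\otimes N}$. By Eq. (2), averaging over $x$ completely depolarizes the retained register, so
$$U_L(\mathbb E_x\Psi_x)U_L^\dagger=\frac{I}{d^n}\otimes\rho_E .$$
The global state is pure, and therefore $S(\rho_E)=S(\boxtimes_L\psi)$. This proves the identity. A Clifford unitary acts linearly and invertibly on Weyl labels. It thus changes the ensemble only by a common unitary and a relabeling. ∎

**Restatement of Theorem 2.** *For $D\ge2$ and $N\ge C\kappa_\ell\ell^{D-1}/\gamma$, the deficit is at most $C\kappa_\ell n/\ell$ if $\ell<m$, and at most $\ell^{-D}$ if $\ell\ge m$.*

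*Proof.* Take $r$ from Lemma 8. Put $\eta=(4\ell)^{-p}$, where $p$ is a large constant.

*Step 1: decoding a box.* Consider boxes with sides at most $\min(\ell,m-2r)$. Such a box $Q$ has *level* $j$ if all its sides are at most $2^j$. If some side is at most $2r$, let $S=Q$. Otherwise let $S$ be the union of $D$ central slabs of thickness $2r$, one orthogonal to each axis. In either case
$$|S|\le2Dr\,2^{j(D-1)},$$
and $Q\setminus S$ consists of at most $2^D$ boxes of level $j-1$. Their $r$-neighborhoods are disjoint. They cannot meet around the torus, because the sides of $Q$ are at most $m-2r$. At level $0$ we always have $S=Q$.

At level $j$, apply Lemma 9 with
$$N''_j=\left\lceil\frac{24}{\gamma}\left(4\nu Dr\,2^{j(D-1)}\log d+\log\frac6\eta\right)\right\rceil .$$
The errors satisfy $\epsilon_j\le2^{D+1}\epsilon_{j-1}+\eta$, with $\epsilon_{-1}=0$. At level $\lceil\log_2\ell\rceil$ the error is at most
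$$\epsilon=(4\ell)^{D+1}\eta .$$
Since $D\ge2$, the total number of copies is
$$\sum_jN''_j\le\frac C\gamma\left(r\ell^{D-1}+\log^2\ell\right)\le\frac{Cr\ell^{D-1}}{\gamma}.$$

*Step 2: dividing the lattice.* In each direction, divide $\mathbb Z_m$ into $\lceil m/\ell\rceil$ arcs of length at most $\ell$. Mark the first $2r$ points of each arc, or the whole arc if it is shorter. Let $S_0$ be the set of sites with a marked coordinate. Its complement consists of boxes of the kind treated in Step 1. They have disjoint $r$-neighborhoods, and each satisfies $\partial Q\subseteq S_0$.

*Step 3: the case $\ell<m$.* Here $|S_0|\le4Dr\,m^D/\ell$, and there are at most $(2m/\ell)^D$ boxes. The variable $Y\bmod G$ is determined by $Y_{S_0}$ and the variables $Y_Q\bmod G_Q$. By Theorem 1 and the chain rule,
$$\delta_L\le H(Y_{S_0})+\sum_QH(Y_Q\bmod G_Q\mid Y_{S_0},\mathsf B).$$
The first term equals $2\nu|S_0|\log d\le Crn/\ell$. By Step 1 and Fano's inequality, each summand is at most $2\sqrt\epsilon+2\nu\ell^D\epsilon\log d$. This is at most $1$ for large $p$. Hence $\delta_L\le Crn/\ell$.

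*Step 4: the case $\ell\ge m$.* Now $|S_0|\le2Dr\ell^{D-1}$, and at most one box remains. Apply Lemma 9 to $Q=\Lambda$ and $S=S_0$, using a further $Cr\ell^{D-1}/\gamma$ copies. This identifies $Y\bmod G$ with error at most $2\epsilon+\eta\le3\epsilon$. Since $n\le\nu\ell^D$, Fano's inequality gives
$$\delta_L\le2\sqrt{3\epsilon}+6\nu\ell^D\epsilon\log d\le\ell^{-D}$$
for large $p$.

Finally, $r\le C\kappa_\ell$. The bound on $N_*$ follows by taking $\ell=m$, because $m^{-D}\le\frac14<\frac12\log d$. ∎

**Restatement of Theorem 3.** *For $D=1$, the deficit is at most $n\exp(C\kappa-\gamma N/(C\kappa^2))$.*

*Proof.* Lemma 9 would spend fresh copies at every scale. We avoid this by defining a subspace of unresolved labels for each arc and using the chain rule. Take $r\le C\kappa$ from Lemma 8, which now serves for arcs of every length. Put
$$\mu=4\nu r,\qquad \tau=\frac{\sqrt\gamma}{3d(\mu+1)}.$$

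*Step 1: unresolved labels.* Let $I$ be an arc or the whole ring, with reduced state $\rho_I$. For $y\in V_I$, consider the Bures distance
$$\beta_I(y)=\sqrt{2-2F\big(\rho_I,\,w(y)\rho_Iw(y)^\dagger\big)}.$$
The triangle inequality and unitary invariance give $\beta_I(y+y')\le\beta_I(y)+\beta_I(y')$. Consequently,
$$\beta_I(y)/d\le\beta_I(\alpha y)\le d\,\beta_I(y)\qquad(0\ne\alpha\in\mathbb Z_d).\tag{B1}$$
Define
$$K_I=\mathrm{span}\{y\in V_I:\beta_I(y)\le\tau\}\supseteq G_I.$$
For $y\notin G$ we have $\beta_\Lambda(y)\ge\sqrt{2\gamma}>\tau$. Thus $K_\Lambda=G$.

We claim that
$$\dim(K_I/G_I)\le\mu.\tag{B2}$$
It remains to treat a proper arc $I$. Let $I^\circ$ be $I$ with $r$ sites removed from each end. If Eq. (B2) fails, then $\mu+1$ of the generators of $K_I$ are linearly independent modulo $G_I$. Since $\dim V_{I\setminus I^\circ}\le\mu$, a nontrivial combination $y$ of them is supported on $I^\circ$. It satisfies $y\notin G$ and
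$$\beta_I(y)\le(\mu+1)d\tau=\sqrt\gamma/3 .$$
However, the test $T_{I^\circ}$ is supported on $I$. The Bures distance cannot increase under a measurement, so Eq. (A1) gives
$$\beta_I(y)\ge\sqrt{\gamma/2}-\sqrt{\gamma/8}>\sqrt\gamma/3 .$$
This contradiction proves Eq. (B2).

*Step 2: the chain rule.* Bisect the ring repeatedly down to single sites. This gives a binary tree with fewer than $2m$ nodes. Write $[Y]_I=Y_I\bmod K_I$. If $I$ has children $I_1,I_2$, then
$$H([Y]_I\mid\mathsf B)\le H([Y]_{I_1}\mid\mathsf B)+H([Y]_{I_2}\mid\mathsf B)+h_I,$$
where
$$h_I=H([Y]_I\mid[Y]_{I_1},[Y]_{I_2},\mathsf B).$$
For a leaf, set $h_I=H([Y]_I\mid\mathsf B)$. Theorem 1 and $K_\Lambda=G$ give $\delta_L\le\sum_Ih_I$.

*Step 3: one node.* Let $J_I=K_{I_1}\oplus K_{I_2}$, or $J_I=V_I$ for a leaf. Monotonicity of the Bures distance under partial trace shows that $K_I\subseteq J_I$. By Eq. (B2) and $G_{I_1}\oplus G_{I_2}\subseteq G_I$,
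$$M:=|J_I/G_I|\le d^{2\mu}.$$
The same bound holds for a leaf, where $|V_I|=d^{2\nu}$.

Given the values at the children, $Y_I$ is uniform on a coset of $J_I$. The sites $I$ of the $N$ copies are then in one of $M$ equally likely states
$$\sigma_y=\bigotimes_jw(v_jy)\rho_Iw(v_jy)^\dagger,$$
indexed by $y\bmod G_I$. If $y-y'\notin K_I$, then $\beta_I(y-y')>\tau$, and Eq. (B1) gives
$$F(\sigma_y,\sigma_{y'})\le\left(1-\frac{\tau^2}{2d^2}\right)^N\le f:=e^{-N\tau^2/(2d^2)}.$$

The function $F$ is subadditive in each argument, because $\mathrm{Tr}\sqrt{A+B}\le\mathrm{Tr}\sqrt A+\mathrm{Tr}\sqrt B$ for $A,B\ge0$. Group the states $\sigma_y$ into cosets of $K_I$. The Barnum–Knill bound then identifies $[Y]_I$ with error at most $M^{-1}\cdot M^2f=Mf$. Fano's inequality gives
$$h_I\le(2+\log M)\sqrt{Mf}.$$
If $Mf>1$, this holds trivially because $h_I\le\log M$.

Summing over the nodes and using $\mu\le C\kappa$ proves the theorem. ∎

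**Restatement of Theorem 5.** *For $\gamma\le\gamma_0$ there are (a) product states with $\delta_L\ge\frac n2(1-\gamma)^{2N}$, and (b) shallow states with $\delta_L\ge cn/\ell$ for $N\le c\ell^{D-1}/\gamma$. Both have magic gap $\gamma$.*

*Proof.* We begin with part (b), on a single box of side $\ell$.

*Step 1: a local code.* By the Gilbert–Varshamov bound, there is an $\ell\times\ell$ matrix $P$ over $\mathbb Z_d$ whose kernel has dimension and minimum distance at least $c\ell$. Write the sites as $(y,h)\in\{1,\dots,\ell\}^{D-1}\times\{1,\dots,\ell\}$. Label the computational basis of the $D$ qudits at a site by $u(y,h),c_1(y,h),\dots,c_{D-1}(y,h)$. Let $\mathcal A$ consist of the linear forms
$$\begin{aligned}&u(y,h+1)-u(y,h)&&(h<\ell),\\ &c_i(y,h)-c_i(y-e_i,h)-P_{h,y_i}\,u(y,h),\\ &c_i(y,h)&&(y_i=\ell).\end{aligned}$$
Here $e_i$ is the $i$th unit vector, and the middle term of the second line is omitted when $y_i=1$. Let $\mathcal C$ be the common kernel of these forms. Let $\mathcal F$ be the set of the $M=\ell^{D-1}$ coordinates $u(y,1)$, also regarded as linear forms.

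On $\mathcal C$, the variable $u$ is independent of $h$, and $c_i$ accumulates the $h$th parity check along direction $i$. Restriction to $\mathcal F$ therefore identifies $\mathcal C$ with the product code $(\ker P)^{\otimes(D-1)}$. For a constant $c_0>0$,
$$\dim\mathcal C\ge c_0M,\qquad w_0:=\min_{0\ne q\in\mathcal C}|q|_{\mathcal F}\ge c_0M,$$
where $|q|_{\mathcal F}$ counts the nonzero coordinates of $q$ in $\mathcal F$.

The forms in $\mathcal A\cup\mathcal F$ have distinct supports, so no two are proportional. Each coordinate occurs in at most $D+1$ of them.

*Step 2: the state.* Set
$$\theta=\frac{\pi}{2d(D+1)},\qquad\gamma_0=\frac{\theta^2}{2\pi^2d},\qquad\lambda(\varepsilon)=1-\frac2d(1-\cos\varepsilon).$$
Since $\lambda(\theta)\le1-\gamma_0$, we can choose $\varepsilon\in(0,\theta]$ so that $\lambda=\lambda(\varepsilon)$ satisfies $\lambda^{w_0}=1-\gamma$. Put $\theta_a=\theta$ for $a\in\mathcal A$ and $\theta_a=\varepsilon$ for $a\in\mathcal F$. Define
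$$|\psi\rangle\propto\sum_z\exp\Big(i\sum_{a\in\mathcal A\cup\mathcal F}\theta_a\mathbf 1[a(z)=0]\Big)|z\rangle .$$
This state is prepared from $|+\rangle$ states by commuting nearest-neighbor gates. Each qudit takes part in at most $D+1$ gates, so the state is shallow.

*Step 3: the magic gap.* For uniform $z$ we have $|\Xi_\psi(p,q)|=|\mathbb E\,\Phi(z)|$, where
$$\Phi(z)=e^{2\pi i\,p\cdot z/d}\exp\Big(i\sum_a\theta_ag_a(a(z))\Big),\qquad g_a(t)=\mathbf 1[t=a(q)]-\mathbf 1[t=0].$$
For any coordinate vector $e$,
$$1-|\Xi_\psi(p,q)|^2=\mathbb E|\Phi-\mathbb E\Phi|^2\ge\tfrac14\,\mathbb E|\Phi(z+e)-\Phi(z)|^2 .$$
Moreover, $\Phi(z+e)/\Phi(z)=e^{2\pi i\,p\cdot e/d+i\varphi(z)}$, with
$$\varphi(z)=\sum_{a:\,a(e)\ne0}\theta_a\big[g_a(a(z)+a(e))-g_a(a(z))\big],\qquad|\varphi|\le\frac\pi d .$$
We use $|e^{i\alpha}-1|\ge\frac2\pi\,\mathrm{dist}(\alpha,2\pi\mathbb Z)$ and distinguish three cases.

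- Suppose $p\ne0$. Choose $e$ with $p\cdot e\ne0$. The phase of the ratio stays at least $\pi/d$ from $2\pi\mathbb Z$, so $1-|\Xi_\psi|^2\ge1/d^2\ge2\gamma_0$.
- Suppose $p=0$ and $a(q)\ne0$ for some $a\in\mathcal A$. Choose $e$ with $a(e)\ne0$. The summands of $\varphi$ have mean zero. They are pairwise independent, because no two forms are proportional. The function $g_a$ is nonconstant and integer valued, so its summand has variance at least $\theta^2/d$. Thus $1-|\Xi_\psi|^2\ge\theta^2/(\pi^2d)=2\gamma_0$.
- Suppose $p=0$ and $q\in\mathcal C$. Only the independent coordinates in $\mathcal F$ contribute, and $|\Xi_\psi(0,q)|=\lambda^{|q|_{\mathcal F}}$.

In the first two cases $|\Xi_\psi|\le1-\gamma_0$. Hence $G=\{0\}$, and the magic gap equals $\gamma$.

*Step 4: the deficit.* Regard $\mathcal C$ as the subspace $\{(0,q):q\in\mathcal C\}$ of $V$. Conditioning on $Y\bmod\mathcal C$ in Theorem 1 gives
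$$\delta_L\ge\log|\mathcal C|-S\big(\mathbb E_{q\in\mathcal C}\Psi_{(0,q)}\big).$$
For $q\in\mathcal C$, the operator $X^{v_jq}$ commutes with the gates from $\mathcal A$. We may therefore undo those gates on every copy without changing the entropy. This leaves each qudit outside $\mathcal F$ in the state $|+\rangle$. On copy $j$, the qudit $i\in\mathcal F$ is left in the state $X^{v_jq_i}|\phi\rangle$, where
$$|\phi\rangle\propto e^{i\varepsilon}|0\rangle+\sum_{t\ne0}|t\rangle .$$

After averaging over $q$, the $N$ copies of qudit $i$ are in a state $\sigma_i$ of rank at most $d$. Its expectation in $|\phi\rangle^{\otimes N}$ is at least
$$\lambda^{2N}=(1-\gamma)^{2N/w_0}\ge1-\alpha,\qquad\alpha=\frac{4\gamma N}{c_0M}.$$
So its largest eigenvalue is at least $1-\alpha$, and $S(\sigma_i)\le2\sqrt\alpha+\alpha\log d$. If $N\le cM/\gamma$ with $c$ small enough, this is at most $\frac12c_0\log d$. Subadditivity over $i\in\mathcal F$ now gives
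$$\delta_L\ge\tfrac12c_0\,\ell^{D-1}\log d .$$

Place $\lfloor m/\ell\rfloor^D$ copies of this state on disjoint boxes of $\Lambda$, and set all remaining qudits to $|0\rangle$. The magic gap is still $\gamma$. The deficits add up to at least $cn/\ell$, which proves (b).

For part (a), take the single-qudit state $|\phi\rangle$ with $\lambda(\varepsilon)=1-\gamma$. Step 3, with $\mathcal A$ empty and $w_0=1$, shows that it has $k=1$ and magic gap $\gamma$. Also $|\Xi_{\boxtimes_L\phi}(0,1)|=(1-\gamma)^N$. Pinsker's inequality gives
$$\delta_L(\phi)=D(\boxtimes_L\phi\,\|\,I/d)\ge\tfrac12(1-\gamma)^{2N}.$$
Additivity proves the claim for $\phi^{\otimes n}$. ∎

**Restatement of Theorem 6.** *Some shallow $D$-dimensional states share their CG magic class and magic gap with a product state, yet are not Clifford equivalent to any gapped ground state in fewer dimensions.*

*Proof.* Let $\psi_n$ be the state of Theorem 5(b) with $\ell=m$ and $\gamma=\gamma_0$. It has $k=n$ and magic gap $\gamma_0$, as does the product state of Theorem 5(a). For large $m$, the lower bound $cn/m$ on its deficit exceeds $\frac12\log d$. Hence
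$$N_*(\psi_n)\ge c\,n^{1-1/D}.$$
Appending qudits in the state $|0\rangle$ and applying a Clifford unitary preserve both $\gamma$ and every $\delta_L$. Suppose the result were a gapped ground state on $O(n)$ qudits in dimension $D'<D$. Then Theorem 2, or Theorem 3 if $D'=1$, would give
$$N_*(\psi_n)\le C\,n^{1-1/D'}\log n .$$
For large $n$ these two bounds contradict each other. ∎
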